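# Global well-posedness of the 2D LA SALT Euler–Boussinesq equations with degenerate transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán, Bethencourt de León, Holm and Takao proved global well-posedness of the two-dimensional Lagrangian-averaged Euler–Boussinesq equations with uniformly elliptic transport noise. We remove the ellipticity assumption. For stationary or time-Lipschitz noise, it suffices that the noise fields have no common zero. In particular, one nowhere vanishing field is enough. We also lower the regularity required of the data. The main step is a global regularity theorem for the Boussinesq system with diffusion along a single direction that may vary in space and time.

## 1. Introduction

### The model

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Let $W^1,\dots,W^N$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Let $\xi_1,\dots,\xi_N$ be deterministic, possibly time-dependent vector fields on $\mathbb T^2$, not necessarily divergence-free. Put
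$$X_k=\xi_k\cdot\nabla,\qquad \mathcal L_bu=b\cdot\nabla u+\sum_l u_l\nabla b_l,\qquad \mathcal L_k=\mathcal L_{\xi_k}.$$
The LA SALT Euler–Boussinesq system of [1] is
$$
\begin{aligned}
du+\mathcal L_Uu\,dt+\sum_k\mathcal L_ku\,dW^k&=\Big(\tfrac12\sum_k\mathcal L_k^2u-\nabla\pi+g\Theta e_2-gx_2\nabla(\theta-\Theta)+f_u\Big)dt,\\
d\theta+U\cdot\nabla\theta\,dt+\sum_kX_k\theta\,dW^k&=\Big(\tfrac12\sum_kX_k^2\theta+f_\theta\Big)dt,\\
U=\mathbb Eu,\qquad\Theta&=\mathbb E\theta,\qquad \operatorname{div}U=0 .
\end{aligned}\tag{1}
$$
Here $g$ is a constant and the pressure $\pi$ is deterministic. We allow a deterministic force $f=(f_u,f_\theta)$, which is zero in [1]. With $p=\pi+|U|^2/2$, the mean $Y=(U,\Theta)$ solves
$$
\begin{aligned}
\partial_tU+U\cdot\nabla U+\nabla p&=\tfrac12\sum_k\mathcal L_k^2U+g\Theta e_2+f_u,\qquad\operatorname{div}U=0,\\
\partial_t\Theta+U\cdot\nabla\Theta&=\tfrac12\sum_kX_k^2\Theta+f_\theta .
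\end{aligned}\tag{2}
$$

The data and $U,\theta,\pi$ are periodic, but the coefficient $x_2$ in (1) is not. Indeed, $u(\cdot+e_2)-u$ is driven by $-g\nabla(\theta-\Theta)$. We therefore read the first equation on $\mathbb R^2$ and seek
$$u=u^\flat+x_2u^\sharp,\qquad u^\flat,u^\sharp\text{ periodic},\qquad u^\sharp(0)=0,\qquad \mathbb Eu^\sharp=0.$$
Sobolev norms of $u$ mean those of the pair $(u^\flat,u^\sharp)$. Alternatively, one can replace the two buoyancy terms by $g\theta e_2$, which differs from their sum by a gradient with zero expectation. Our results and proofs also apply to that version, with $u$ periodic.

A solution is an adapted process satisfying the time-integrated equations in the sense of distributions in $x$. If it takes values in $H^2\times H^3$, the equations hold almost everywhere, so it is strong in the sense of [1].

### Previous results

The main theorem of [1] gives a unique global strong solution of (1) in $H^2\times H^3$. It assumes $\xi_k\in L^\infty_tC_x^{4+\alpha}$, $\mathbb Eu_0\in H^5$, and uniform ellipticity:
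$$\sum_k(\xi_k\cdot a)^2\ge\lambda|a|^2\qquad(a\in\mathbb R^2),\quad\lambda>0.\tag{E}$$
Drivas, Holm and Leahy [2] treat the LA SALT Euler equations, also with elliptic noise.

For a single constant horizontal or vertical field, (2) is a partially dissipative Boussinesq system. Global regularity with horizontal dissipation is due to Danchin and Paicu [3]; see also [4]. The harder vertical case is due to Cao and Wu [5], for $H^2(\mathbb R^2)$ data. Li and Titi [6] reduced their assumption to $Y_0,\partial_1Y_0\in L^2$. These proofs use a fixed direction of diffusion. I know of no earlier global result for a general variable direction.

### New results

We replace (E) by the following hypothesis.

**(H)** For each $T<\infty$ there are finitely many vector fields $\zeta_j$ on $[0,T]\times\mathbb T^2$ that have no common zero, are Lipschitz in $(t,x)$, have $\nabla^2\zeta_j\in L^\infty$, and satisfy
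$$(\zeta_j\cdot a)^2\le C\sum_k(\xi_k\cdot a)^2\qquad\text{for a.e. }t\text{ and all }x\in\mathbb T^2,\ a\in\mathbb R^2 .$$

For $\xi_k\in L^\infty_{\rm loc}([0,\infty);W^{2,\infty})$, hypothesis (H) holds in each of these cases:

* The $\xi_k$ are Lipschitz in time, for example stationary, and **have no common zero**. Take $\zeta_k=\xi_k$.
* (E) holds, with no time regularity. Take $\zeta_1=e_1$.

**Theorem 1.** *Let $m\ge2$ be an integer. Let $\xi_k\in L^\infty_{\rm loc}([0,\infty);W^{m+1,\infty})$ satisfy (H), and let $f\in L^\infty_{\rm loc}([0,\infty);H^m)$. Suppose*
$$(u_0,\theta_0)\in L^2(\Omega,\mathcal F_0;H^{m-1}\times H^m),\qquad \mathbb Eu_0\in H^m,\qquad\operatorname{div}\mathbb Eu_0=0.$$
*Then (1) has a unique global solution with*
$$(u,\theta)\in L^2\big(\Omega;C([0,T];H^{m-1}\times H^m)\big)\quad\text{for all }T<\infty.$$
*If (E) holds and $m\ge3$, the assumption $\mathbb Eu_0\in H^m$ can be omitted.*

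**Theorem 2.** *Let $m\ge1$, with the same assumptions on $\xi_k$ and $f$. For every $Y_0=(U_0,\Theta_0)\in H^m$ with $\operatorname{div}U_0=0$, system (2) has a global solution with*
$$Y\in L^\infty(0,T;H^m),\qquad X_kY\in L^2(0,T;H^m)\qquad\text{for all }T<\infty.$$
*It is unique in $L^\infty(0,T;H^1)$. On bounded subsets of $H^1$, the solution map is Lipschitz from $L^2$ to $C([0,T];L^2)$.*

The case $m=3$ of Theorem 1 contains the theorem of [1]. The requirement $\mathbb Eu_0\in H^5$ disappears under (E), and becomes $\mathbb Eu_0\in H^3$ under (H).

The main gain is the class of noises. No bracket condition is needed, and the rank of $\sum_k\xi_k\otimes\xi_k$ may vary. For example, one may take $N=1$ and $\xi_1=(\cos2\pi x_2,\sin2\pi x_2)$. For $N\ge2$, (H) holds for an open dense set of stationary $C^{m+1}$ noises, because a $C^1$ map $\mathbb T^2\to\mathbb R^{2N}$ has image of measure zero. Section 6 shows that the conclusion can fail if the noise vanishes at a single time.

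### Method

We follow the plan of Cao and Wu [5]: bound $U$ in $L^4$ and $p$ in $L^2_tH^1_x$, then show that the $L^q$ norm of the velocity along the diffusion grows at most like $\sqrt{q\log q}$. As in Li and Titi [6], we close the estimates at the $H^1$ level.

When the direction varies, the equation for this velocity component contains a quadratic curvature term, which is absent in [5, 6]. We choose a normalized frame in which its contribution always contains a transverse velocity component as a factor. We bound the transverse components in $L^2_tL^\infty_x$ beforehand, using a cancellation in a commutator.

## 2. Geometry of the noise

Fix $T$. Write $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|=\|\cdot\|_2$, $a^\perp=(-a_2,a_1)$, and
$$|Xh|^2=\sum_k|X_kh|^2,\qquad\|h\|_X^2=\|h\|^2+\|Xh\|^2 .$$
A star denotes the formal $L^2$ adjoint, so $X_k^*=-X_k-\operatorname{div}\xi_k$. The notation $O(h)$ means a quantity bounded pointwise by $C|h|$. We will use the standard inequality
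$$\|h\|_q\le C\sqrt q\,\|h\|_{H^1}\qquad(2\le q<\infty).\tag{3}$$

Choose $\delta>0$ with $\max_j|\zeta_j|\ge2\delta$ everywhere. Choose a smooth $\chi$ on $\mathbb R^2$ that equals $0$ for $|a|\le\delta$ and $1$ for $|a|\ge2\delta$. Define
$$\eta_j=\frac{\chi(\zeta_j)\zeta_j}{\big(\sum_i\chi(\zeta_i)^2|\zeta_i|^2\big)^{1/2}},\qquad Z_j=\eta_j\cdot\nabla .$$
The $\eta_j$ have the regularity of the $\zeta_j$, and $|Z_jh|\le C|Xh|$ by (H). Since $\sum_j|\eta_j|^2=1$,
$$\sum_j\big(\eta_j\otimes\eta_j+\eta_j^\perp\otimes\eta_j^\perp\big)=I.\tag{4}$$

If $\operatorname{div}b=0$, then for any vector field $\eta$, checking the two components gives
$$\eta^\perp\cdot\partial_ib=-\big((\eta\cdot\nabla b)^\perp\big)_i .\tag{5}$$
Consequently,
$$|\nabla(\eta^\perp\cdot b)|\le C(|Xb|+|b|)\qquad\text{for }\eta=\eta_j\text{ or }\eta=\zeta_j.\tag{6}$$

**Lemma 3.** *Uniformly for a.e. $t\in[0,T]$, smooth functions satisfy:*

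(a) $\|\phi h\|^2\le C\|\phi\|\,\|\phi\|_X\,\|h\|\,\|h\|_{H^1}$.

(b) $\|h\|_{C^{1/2}}\le C(\|h\|+\|\nabla h\|_X)$.

(c) $\sup_{\{|\zeta_j|\ge\delta\}}|h|\le C\big(\|h\|_{H^1}+\|(\zeta_j\cdot\nabla)^2h\|\big)$.

(d) $\|b\cdot\nabla h\|\le C\|b\|_X\|\nabla h\|_X$ *whenever* $\operatorname{div}b=0$.

By mollification and Friedrichs' lemma, (a), (b) and (d) hold whenever their right sides are finite.

*Proof.* Fix $t$. Let $\zeta=\zeta_j(t,\cdot)$ and suppose $|\zeta(x_0)|\ge\delta$. Let $\Psi(r,s)$ be the time-$s$ flow of $\zeta$ starting at $x_0+r\zeta(x_0)^\perp$. This map has uniform local $C^{1,1}$ bounds, and $|\det D\Psi(0)|\ge\delta^2$.

By the inverse function theorem, $\Psi$ is a uniformly bi-Lipschitz chart on a square $Q=(-\ell,\ell)^2$ of uniform size. Its image contains a disc about $x_0$ of uniform radius. As $j$ and $x_0$ vary, a bounded number of the concentric discs of half that radius cover $\mathbb T^2$. In each chart, $\partial_s$ corresponds to $\zeta\cdot\nabla$.

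For (a), use
$$\int_Q\phi^2h^2\le\int\sup_s\phi^2\,dr\int\sup_rh^2\,ds.$$
Apply the one-dimensional inequality $\sup\phi^2\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$ and Cauchy–Schwarz to each factor, and sum over the charts.

For (b), the right side controls $h,\partial_rh,\partial_sh,\partial_r\partial_sh$ in $L^2(Q)$. By the one-dimensional Sobolev inequality it also controls
$$\sup_s\|\partial_rh(\cdot,s)\|_{L^2}+\sup_r\|\partial_sh(r,\cdot)\|_{L^2}.$$
Integration along coordinate segments gives the Hölder bound.

For (c), the right side controls $h,\partial_rh,\partial_sh,\partial_s^2h$ in $L^2(Q)$. Multiply by a cutoff and use Fourier inversion, Cauchy–Schwarz, and $\int_{\mathbb R^2}(1+\rho^2+\tau^4)^{-1}d\rho\,d\tau<\infty$. This bounds $h(x_0)$.

For (d), identity (4) gives
$$b\cdot\nabla h=\sum_j\big[(\eta_j\cdot b)Z_jh+(\eta_j^\perp\cdot\nabla h)(\eta_j^\perp\cdot b)\big].$$
We have $\|Z_jh\|_{H^1}\le C\|\nabla h\|_X$, and $\|\eta_j^\perp\cdot b\|_{H^1}\le C\|b\|_X$ by (6). Apply (a) to each product. ∎

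## 3. A priori estimates for the mean

In this section the coefficients, the $\zeta_j$, and a solution of (2) on $[0,T]$ are smooth in $x$. Constants depend only on $T,g,N,m$, the norms of $Y_0,f,\xi_k$ in Theorem 2, and the bounds in (H), including $\delta$. They never depend on the exponent $q$.

Set
$$a_n=\|Y\|_{H^n},\qquad b_n^2=\sum_{|\alpha|\le n}\|\partial^\alpha Y\|_X^2 .$$

**Proposition 4.** $\ \sup_{[0,T]}a_m^2+\int_0^Tb_m^2\,dt\le C$.

Define the longitudinal and transverse components
$$v_j=\eta_j\cdot U,\qquad w_j=\eta_j^\perp\cdot U,\qquad v=(v_j)_j,\qquad w=(w_j)_j.$$
By (4), $U=\sum_j(v_j\eta_j+w_j\eta_j^\perp)$ and $|U|^2=|v|^2+|w|^2$. Put
$$\mathcal P=\partial_t+U\cdot\nabla+\tfrac12\sum_kX_k^*X_k,\qquad F=g\Theta e_2+f_u .$$
Expanding $\mathcal L_k^2$ gives
$$\mathcal PU=-\nabla p+\sum_kB_kX_kU+B_0U+F.\tag{7}$$
The matrices $B_k$, $k\geq1$, are bounded in $W_x^{1,\infty}$, and $B_0$ is bounded. If $a,\partial_ta,\nabla a,\nabla^2a$ are bounded, the product rule gives
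$$\mathcal P(a\cdot U)=-a\cdot\nabla p+(U\cdot\nabla a)\cdot U+\sum_k(B_k^Ta-X_ka)\cdot X_kU+O(|U|+|F|).\tag{8}$$

### Step 1. Energy and temperature

Write $L_kY=(\mathcal L_kU,X_k\Theta)$. For $|\alpha|\le n\le m$, Leibniz's rule gives $\|\partial^\alpha L_kh-X_k\partial^\alpha h\|\le C\|h\|_{H^n}$. Hence
$$|\langle L_kh,h'\rangle_{H^n}+\langle h,L_kh'\rangle_{H^n}|\le C\|h\|_{H^n}\|h'\|_{H^n}.$$
Taking $h=L_kY$ and $h'=Y$ yields
$$\sum_k\langle L_k^2Y,Y\rangle_{H^n}\le-cb_n^2+Ca_n^2.\tag{9}$$
Therefore
$$\frac d{dt}a_n^2+cb_n^2\le C(1+a_n^2)+2|\langle U\cdot\nabla Y,Y\rangle_{H^n}|.\tag{10}$$
For $n=0$ the last term vanishes, so
$$\sup_t\|U\|^2+\int_0^T\|U\|_X^2\,dt\le C.\tag{11}$$

For $q\ge2$, convexity gives $q|\Theta|^{q-2}\Theta X_k^2\Theta\le X_k^2|\Theta|^q$. Also $\int X_k^2h=\int h\operatorname{div}(\xi_k\operatorname{div}\xi_k)$. Thus $\frac d{dt}\|\Theta\|_q\le C\|\Theta\|_q+\|f_\theta\|_q$, and (3) gives
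$$\|\Theta\|_q+\|F\|_q\le C\sqrt q\qquad(q\ge2).\tag{12}$$

### Step 2. The pressure

Since $\mathcal L_k\nabla\phi=\nabla X_k\phi$, the operator $\mathcal L_k^*$ preserves divergence-free fields. Normalize $\int p=0$. Then
$$\Delta p=-\operatorname{div}(U\cdot\nabla U)+\operatorname{div}(R+F),\qquad R=\tfrac12\sum_k\big(\mathcal L_k^2-(\mathcal L_k^*)^2\big)U.$$
The second-order terms in $R$ cancel. Thus $R=\sum_kB_k'X_kU+B_0'U$, with coefficient bounds as in (7). In particular, $R=\operatorname{div}O(|U|)+O(|U|)$. The Calderón–Zygmund inequality gives
$$\|p\|_r\le C(1+\|U\|_{2r}^2),\qquad r\in\{2,5/2\}.\tag{13}$$

Next let $\gamma_i=U^\perp\cdot\partial_iU$. Then
$$\partial_1\gamma_2-\partial_2\gamma_1=2\det DU=-\operatorname{div}(U\cdot\nabla U).$$
Since $U^\perp=\sum_j(v_j\eta_j^\perp-w_j\eta_j)$,
$$\gamma=\sum_j(v_j\nabla w_j-w_j\nabla v_j)+O(|U|^2)=2\sum_jv_j\nabla w_j-\nabla(v\cdot w)+O(|U|^2).$$
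The gradient term has zero curl. By (6), it follows that
$$\|p\|_{H^1}\le C\big(1+\||U||XU|\|+\|U\|_4^2+\|U\|_X\big).\tag{14}$$

### Step 3. The $L^4$ bound

Let
$$A=1+\|U\|_4^2,\qquad D_0=\||U||XU|\|,\qquad D=D_0+A+\|U\|_X.$$
Then $\|p\|\le CA$ and $\|p\|_{H^1}+\||U|^2\|_X\le CD$. Testing (7) with $|U|^2U$ gives
$$\frac14\frac d{dt}\|U\|_4^4+\frac12D_0^2\le CAD+\Big|\int|U|^2U\cdot\nabla p\Big|.$$
Write $U\cdot\nabla p=\sum_j(v_jZ_jp+w_j\eta_j^\perp\cdot\nabla p)$ and integrate $Z_j$ by parts. By Lemma 3(a), (6) and (11),
$$\Big|\int|U|^2U\cdot\nabla p\Big|\le CD\big(\|Up\|+\||U|^2w\|\big)\le CD\big(AD\|U\|_X\big)^{1/2}.$$
Here $p$ and $w$ are the $H^1$ factors in Lemma 3(a). Young's inequality now gives
$$\frac d{dt}\|U\|_4^4+D_0^2\le C(1+\|U\|_X^2)(1+\|U\|_4^4).$$
By Gronwall's inequality, (11), (13) and (14),
$$\sup_t\big(\|U\|_4+\|p\|\big)+\int_0^T\big(\||U||XU|\|^2+\|p\|_{H^1}^2\big)dt\le C.\tag{15}$$

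### Step 4. The transverse components

We claim that
$$\sup_t\|w\|_5+\int_0^T\|w\|_\infty^2\,dt\le C.\tag{16}$$
Fix $j$ and put $\zeta=\zeta_j$, $Z=\zeta\cdot\nabla$, $h=\zeta^\perp\cdot U$ and $G=\mathcal Ph$. By (6), (8), (11), (12) and (15),
$$\int_0^T\big(\|G\|^2+\|(1+|U|)\nabla h\|^2\big)dt\le C.\tag{17}$$

The function $h^2$ is therefore bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence in $L^4_{t,x}$ by Ladyzhenskaya's inequality. Testing $\mathcal Ph=G$ with $|h|^3h$ gives $\frac d{dt}\|h\|_5^5\le5\|G\|\,\|h\|_8^4$. Both factors on the right are bounded in $L^2_t$, so $\sup_t\|h\|_5\le C$.

Now put $z=Zh$. We have
$$[\partial_t+U\cdot\nabla,Z]h=(\partial_t\zeta+U\cdot\nabla\zeta-ZU)\cdot\nabla h .$$
By (5), $ZU=(\nabla h)^\perp+O(|U|)$. The term quadratic in $\nabla h$ therefore vanishes, and this commutator is $O((1+|U|)|\nabla h|)$.

The vector field $[X_k,Z]$ has coefficients that are Lipschitz in $x$. Hence
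$$[X_k^*X_k,Z]h=X_k^*[X_k,Z]h+[X_k^*,Z]X_kh=2X_k^*[X_k,Z]h+O(|\nabla h|).$$
Together these identities give
$$\mathcal Pz=ZG+\sum_kX_k^*[X_k,Z]h+O\big((1+|U|)|\nabla h|\big).$$
Test with $z$ and use $|Zz|\le C|Xz|$:
$$\frac d{dt}\|z\|^2+\|Xz\|^2\le C\big(\|G\|+\|(1+|U|)\nabla h\|\big)\|z\|_X .$$
Since $\|z(0)\|\le C\|U_0\|_{H^1}$, estimate (17) yields $\int_0^T\|Z^2h\|^2dt\le C$.

Finally, $|w_j|\le C|h|\mathbf 1_{\{|\zeta_j|\ge\delta\}}$. Lemma 3(c) completes the proof of (16).

### Step 5. The longitudinal components

We claim that
$$\sup_t\|v\|_q\le C\sqrt{q\log q}\qquad(q\ge4).\tag{18}$$

Apply (8) with $a=\eta_j$. The fields $\beta_{jk}=B_k^T\eta_j-X_k\eta_j$ are Lipschitz in $x$. Expanding $U$ in the frame gives
$$\beta_{jk}\cdot X_kU=X_k^*\mu_{jk}+O(|Xv|+|U|),\qquad\mu_{jk}=-\sum_i(\beta_{jk}\cdot\eta_i^\perp)w_i=O(|w|).$$
Thus, with $K_j=(U\cdot\nabla\eta_j)\cdot U$,
$$\mathcal Pv_j=Z_j^*p+\sum_kX_k^*\mu_{jk}+K_j+O(|p|+|Xv|+|U|+|F|).\tag{19}$$

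To treat the curvature term $K_j$, differentiate (4) along $U$ and evaluate the resulting quadratic form at $U$. This gives
$$\sum_jv_jK_j=-\sum_jw_j\,(U\cdot\nabla\eta_j^\perp)\cdot U .$$
Estimating each side separately, we obtain
$$\Big|\sum_jv_jK_j\Big|\le C\min(|v|,|w|)\,|U|^2\le C\big(|w||v|^2+|w|^2|v|\big).\tag{20}$$

Define
$$\Gamma=(q\log q+|v|^2)^{1/2},\qquad \mathcal E=\int\Gamma^{q-2}\big(|Xv|^2+(q-2)|X\Gamma|^2\big).$$
Test (19) with $\Gamma^{q-2}v_j$ and sum over $j$. Since $v\cdot X_kv=\Gamma X_k\Gamma$ and $\Gamma\ge\max(1,|v|)$, estimate (20) gives
$$
\begin{aligned}
\frac1q\frac d{dt}\int\Gamma^q+\frac12\mathcal E\le{}&C\int(|p|+|w|)\Gamma^{q-2}\big(|Xv|+(q-2)|X\Gamma|\big)\\
&+C\int(1+|w|^2)\Gamma^q+C\int(|p|+|Xv|+|F|)\Gamma^{q-1}.
\end{aligned}
$$
By (12), $\|F\|_q\le C\|\Gamma\|_q$. Hölder's and Young's inequalities therefore give
$$\frac1q\frac d{dt}\int\Gamma^q+\frac14\mathcal E\le Cq\int(p^2+|w|^2)\Gamma^{q-2}+C(1+\|w\|_\infty^2)\int\Gamma^q .$$
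Put $\Phi=\Gamma^{q/2}$. We have $q\Gamma^{-2}\le1/\log q$, and $q\mathcal E\ge2\|X\Phi\|^2$ because $q\ge4$. Hence
$$\frac d{dt}\|\Phi\|^2+\frac12\|X\Phi\|^2\le\frac{Cq}{\log q}\|p\Phi\|^2+Cq(1+\|w\|_\infty^2)\|\Phi\|^2 .$$

For $M\ge0$ let $p_M=(|p|-M)_+$. Since $\|p_M\|_{H^1}\le\|p\|_{H^1}$, Lemma 3(a) gives
$$\|p\Phi\|^2\le2M^2\|\Phi\|^2+C\|p_M\|\,\|p\|_{H^1}\|\Phi\|\,\|\Phi\|_X .$$
Absorb $\|X\Phi\|^2$ and divide by $q\|\Phi\|^2$. For a.e. $t$ and every $M\ge0$, we obtain
$$\frac d{dt}\log\|\Gamma\|_q\le C\Big(1+\|w\|_\infty^2+\frac{M^2}{\log q}+q\|p_M\|^2\|p\|_{H^1}^2\Big).\tag{21}$$

We use (21) twice. First take $q=5$ and $M=0$. By (15) and (16), $\sup_t\|U\|_5\le C$. Then (13) gives $\sup_t\|p\|_{5/2}\le C$.

Now let $q\ge4$ be arbitrary, and take $r=5\log q$ and $M=e\|p(t)\|_r$. By (3), $M^2\le C\|p\|_{H^1}^2\log q$. By Chebyshev's inequality, $|\{|p|>M\}|\le e^{-r}=q^{-5}$. Therefore
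$$\|p_M\|^2\le\|p\|_{5/2}^2\,|\{|p|>M\}|^{1/5}\le C/q .$$
The right side of (21) is now at most $C(1+\|w\|_\infty^2+\|p\|_{H^1}^2)$, whose time integral is bounded independently of $q$. Since $\|\Gamma(0)\|_q\le C\sqrt{q\log q}$ by (3), this proves (18).

### Step 6. The $H^1$ bound

Since $(DU)^2=-(\det DU)I$ and $\operatorname{tr}DU=0$, we have $\langle U\cdot\nabla U,U\rangle_{H^1}=0$. By (4) and (5),
$$\langle U\cdot\nabla\Theta,\Theta\rangle_{H^1}=\sum_{i,j}\int\Big[(\eta_j\cdot\partial_iU)Z_j\Theta-\big((Z_jU)^\perp\big)_i\,(\eta_j^\perp\cdot\nabla\Theta)\Big]\partial_i\Theta .$$
Integrating $Z_j$ by parts in each term bounds this by $C\|Y\|_\infty a_1b_1$. Thus (10) gives
$$\frac d{dt}a_1^2+cb_1^2\le C(1+\|Y\|_\infty^2)(1+a_1^2).\tag{22}$$

Comparing a function with its average over a disc of radius $e^{-2q}$ gives
$$\|h\|_\infty\le C\|h\|_q+Ce^{-q}\|h\|_{C^{1/2}}.$$
Apply this to $v$ and $\Theta$. By (12), (18) and Lemma 3(b),
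$$\|Y\|_\infty^2\le C\big(\|w\|_\infty^2+q\log q+e^{-2q}b_1^2\big)\qquad(q\ge4).$$

Let $y=y_*+a_1^2$, where $y_*\ge e^4$ is a constant, and choose $q=\log y$. The contribution of $e^{-2q}b_1^2$ to (22) is at most $Cb_1^2/y_*$. It is absorbed when $y_*$ is large, leaving
$$y'+\frac c2b_1^2\le C(1+\|w\|_\infty^2)\,y\log y\,\log\log y .$$
By (16), $\log\log\log y$ is bounded above on $[0,T]$. Integrating the inequality then bounds $\int_0^Tb_1^2\,dt$. This proves Proposition 4 for $m=1$.

### Step 7. Higher derivatives

Let $2\le n\le m$. Every derivative of $U$ is divergence-free, so Leibniz's rule and Lemma 3(d) give
$$|\langle U\cdot\nabla Y,Y\rangle_{H^n}|\le Ca_n\sum_{i=1}^nb_ib_{n+1-i}\le Ca_n(b_1b_n+b_{n-1}^2).$$
By (10) and Young's inequality,
$$\frac d{dt}a_n^2+cb_n^2\le C(1+b_{n-1}^2)(1+a_n^2).$$
Induction on $n$ proves Proposition 4. ∎

## 4. Proof of Theorem 2

**Existence.** Fix $T$. Mollify $Y_0,f,\xi_k,\zeta_j$ in $x$ at scale $\varepsilon$, and add the two noise fields $\varepsilon e_1,\varepsilon e_2$. Mollification changes $\xi_k$ and $\zeta_j$ by $O(\varepsilon)$, so
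$$(\zeta_j^\varepsilon\cdot a)^2\le C\Big(\sum_k(\xi_k^\varepsilon\cdot a)^2+\varepsilon^2|a|^2\Big).$$
The enlarged family therefore satisfies (H) on $[0,T]$, uniformly for small $\varepsilon$.

For fixed $\varepsilon$, estimate (10) and the usual commutator estimate give
$$\frac d{dt}a_n^2\le C_{n,\varepsilon}(1+a_3)(1+a_n^2),\qquad n\ge3.$$
The same inequality holds for Fourier–Galerkin approximations. As for the Euler equations, this produces a local solution $Y^\varepsilon$, smooth in $x$, which continues as long as $a_3$ is bounded. Proposition 4 with $m=3$ and $\varepsilon$-dependent constants extends it to $[0,T]$.

Proposition 4 with the given $m$ bounds $Y^\varepsilon$ in $L^\infty_tH^m$ and $\xi_k^\varepsilon\cdot\nabla Y^\varepsilon$ in $L^2_tH^m$, uniformly in $\varepsilon$. The equation bounds $\partial_tY^\varepsilon$ in $L^\infty_tH^{-1}$. A subsequence converges in $C([0,T];L^2)$ and weakly-$*$ in $L^\infty_tH^m$. The limit solves (2) and inherits the bounds.

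**Uniqueness and stability.** Let $Y'\in L^\infty_tH^1$ be another solution and set $h=Y'-Y$. Then $\partial_th\in L^\infty_tH^{-1}$, so we may test its equation with $h$. By (9) with $n=0$ and Lemma 3(d),
$$\frac d{dt}\|h\|^2+c\|h\|_X^2\le C\|h\|^2+C\|h\|_X\|\nabla Y\|_X\|h\|.$$
Hence
$$\|h(t)\|^2\le\|h(0)\|^2\exp\Big(C\int_0^t(1+b_1^2)\,ds\Big).$$
This gives uniqueness and Lipschitz dependence. The solutions for different $T$ agree, and so define a global solution. ∎

## 5. The stochastic system

We need a linear result that includes continuity in the top Sobolev norm. Its proof uses standard ideas: the cancellation for transport noise (see [7]), the commutator argument of DiPerna and Lions [8], and its second-order version (see [9]).

**Lemma 5.** *Let $n\ge1$. Let $\mathcal A=U\cdot\nabla+M_0$ and $\mathcal B_k=X_k+M_k$ have deterministic coefficients, where $M_0,M_k$ are matrices. Suppose $\operatorname{div}U=0$ and*
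$$U\in L^2_tW^{1,\infty},\qquad M_0\in L^2_tL^\infty,\qquad \xi_k,M_k\in L^\infty_tW^{n+1,\infty}\quad(k\geq1).$$
*Suppose also that, for some $\kappa\in L^2(0,T)$,*
$$\|\partial^\alpha\mathcal A\phi-U\cdot\nabla\partial^\alpha\phi\|\le\kappa(t)\|\phi\|_{H^n}\qquad(|\alpha|\le n).\tag{23}$$
*Let $\phi_0\in L^2(\Omega,\mathcal F_0;H^n)$, and let $\psi\in L^2(\Omega\times(0,T);H^n)$ be progressively measurable. Then*
$$d\phi=\Big(-\mathcal A\phi+\tfrac12\sum_k\mathcal B_k^2\phi+\psi\Big)dt-\sum_k\mathcal B_k\phi\,dW^k,\qquad\phi(0)=\phi_0,$$
*has a solution in $L^2(\Omega;C([0,T];H^n))$. It is unique in $L^2(\Omega;L^\infty_tH^1)$.*

*Proof.* **The basic estimate.** Consider $\mathcal B=\xi\cdot\nabla+M$ with $\xi\in W^{2,\infty}$ and $M\in W^{1,\infty}$. The operator $S=\mathcal B+\mathcal B^*$ is multiplication by a symmetric Lipschitz matrix. Integration by parts gives
$$
\begin{gathered}
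|\langle\mathcal Bh,h'\rangle+\langle h,\mathcal Bh'\rangle|\le C\|h\|\|h'\|,\\
\big|\langle\mathcal B^2h,h\rangle+\|\mathcal Bh\|^2\big|=|\langle\mathcal Bh,Sh\rangle|\le C\|h\|^2 .
\end{gathered}\tag{24}
$$
For operators $\mathcal B_k$ of this kind, suppose $h\in L^2(\Omega;L^\infty_tH^1)$ solves
$$dh=\Big(-U\cdot\nabla h+\sum_k\big(\tfrac12\mathcal B_k^2h+\mathcal B_kG_k\big)+H\Big)dt-\sum_k(\mathcal B_kh+G_k)\,dW^k .\tag{25}$$
By Itô's formula and (24), the drift of $\|h\|^2$ is at most $C(\|h\|^2+\|H\|^2+\sum_k\|G_k\|^2)$. Its $k$th noise coefficient is bounded by $C\|h\|(\|h\|+\|G_k\|)$. The Burkholder–Davis–Gundy and Gronwall inequalities give
$$\mathbb E\sup_{s\le t}\|h(s)\|^2\le C\,\mathbb E\Big[\|h(0)\|^2+\int_0^t\Big(\|H\|^2+\sum_k\|G_k\|^2\Big)ds\Big].\tag{26}$$
Taking $G_k=0$ and $H=-M_0h$, and applying Gronwall's inequality again, proves uniqueness.

**Existence.** Let $\mathsf j\phi=(\partial^\alpha\phi)_{|\alpha|\le n}$. By Leibniz's rule, $\mathsf j\mathcal B_k=\widetilde{\mathcal B}_k\mathsf j$, where $\widetilde{\mathcal B}_k=X_k+\widetilde M_k$ and $\widetilde M_k\in L^\infty_tW^{1,\infty}$. Thus (24) holds for $\mathcal B_k$ in the $H^n$ inner product. Also, (23) gives $|\langle\mathcal A\phi,\phi\rangle_{H^n}|\le C\kappa\|\phi\|_{H^n}^2$.

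The same Itô calculation bounds the Fourier–Galerkin approximations in $L^2(\Omega;L^\infty_tH^n)$, since projection only decreases the Itô correction. By linearity, a weak limit $\phi$ solves the equation. It has a version that is continuous in $H^{n-2}$ and satisfies $\mathbb E\sup_t\|\phi\|_{H^n}^2<\infty$.

**Continuity in $H^n$.** The process $h=\mathsf j\phi$ solves (25) in distributions with the operators $\widetilde{\mathcal B}_k$ and with $G_k=0$. By (23), $H\in L^2(\Omega\times(0,T);L^2)$. Let $J_\varepsilon$ be a standard mollifier. Then $J_\varepsilon h$ solves (25) with
$$G_k^\varepsilon=[J_\varepsilon,\widetilde{\mathcal B}_k]h,\qquad H^\varepsilon=J_\varepsilon H-[J_\varepsilon,U\cdot\nabla]h+\tfrac12\sum_k\big[[J_\varepsilon,\widetilde{\mathcal B}_k],\widetilde{\mathcal B}_k\big]h .$$

If an operator has kernel $K(x,y)$, its commutator with $\xi\cdot\nabla+M$ has kernel
$$-\big(\xi(x)\cdot\nabla_x+\xi(y)\cdot\nabla_y+\operatorname{div}\xi(y)\big)K+KM(y)-M(x)K .$$
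Applying $\xi(x)\cdot\nabla_x+\xi(y)\cdot\nabla_y$ once or twice to $x-y$ gives $O(|x-y|)$, because $\xi$ and $\xi\cdot\nabla\xi$ are Lipschitz. The single and double commutators of $J_\varepsilon$ with $\widetilde{\mathcal B}_k$ therefore have kernels bounded by $C\varepsilon^{-2}\mathbf 1_{|x-y|\le\varepsilon}$. They are thus uniformly bounded on $L^2$. Likewise, $[J_\varepsilon,U\cdot\nabla]$ has norm at most $C\|\nabla U\|_\infty$.

All these commutators tend to zero on smooth functions, and hence strongly on $L^2$. By dominated convergence, $G_k^\varepsilon\to0$ and $H^\varepsilon\to H$ in $L^2(\Omega\times(0,T);L^2)$. Applying (26) to differences shows that $J_\varepsilon h$ is Cauchy in $L^2(\Omega;C([0,T];L^2))$. Thus $\phi$ has continuous paths in $H^n$. ∎

### Proof of Theorem 1

Let $(U,\Theta)$ be given by Theorem 2 with data $(\mathbb Eu_0,\mathbb E\theta_0)$, and set $\pi=p-|U|^2/2$. The pressure equation in Step 2 and the bound $U\in L^\infty_tH^m$ give $\nabla\pi\in L^2_tH^{m-1}$.

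On pairs $(u^\flat,u^\sharp)$, the Lie derivative acts by
$$\mathcal L_b(u^\flat,u^\sharp)=\big(\mathcal L_bu^\flat+(b\cdot e_2)u^\sharp,\ \mathcal L_bu^\sharp\big).$$
This is $b\cdot\nabla$ plus a matrix that is linear in $(b,\nabla b)$. With $U$ fixed, both equations in (1) therefore have the form in Lemma 5. We use $n=m$ for $\theta$ and $n=m-1$ for $(u^\flat,u^\sharp)$. In both cases the noise coefficients have the required regularity.

To check (23), note that its left side involves only products $\nabla^iU\,\nabla^l\phi$ with $i\le m$, $l\le n$ and $i+l\le n+1$.

* If $i\le1$, use $\|U\|_{W^{1,\infty}}\le Cb_2$, which follows from Lemma 3(b).
* If $i\ge2$, then $l\le n-1$, and Lemma 3(a) bounds the product by $C\|\nabla^iU\|_X\|\phi\|_{H^n}$.

So (23) holds with $\kappa=Cb_m\in L^2(0,T)$, and the conditions on $U$ and $M_0$ hold too.

First solve for $\theta$. The difference $\mathbb E\theta-\Theta\in L^\infty_tH^1$ solves a homogeneous linear deterministic equation with zero data. By (24) and Gronwall's inequality, it vanishes. Next solve for $(u^\flat,u^\sharp)$ with data $(u_0,0)$ and forcing
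$$\psi=\big(-\nabla\pi+g\Theta e_2+f_u,\ -g\nabla(\theta-\Theta)\big)\in L^2(\Omega\times(0,T);H^{m-1}).$$
The pairs $\mathbb E(u^\flat,u^\sharp)$ and $(U,0)$ solve the same linear deterministic problem, so they agree by the same argument. Thus $(u,\theta)$ solves (1) in the stated class.

Conversely, the mean of any solution in that class lies in $L^\infty_tH^1$ and solves (2). Theorem 2 determines $U$ and $\Theta$, and hence $\nabla\pi$. Lemma 5 then determines $\theta$ and $u$.

Finally, assume (E), $m\ge3$, and only $\mathbb Eu_0\in H^{m-1}$. Theorem 2 with index $m-1$, together with (E), gives $U\in L^\infty_tH^{m-1}\cap L^2_tH^m$. Since $H^{m-1}$ is an algebra, we still have $\nabla\pi\in L^2_tH^{m-1}$. Estimate (23) now holds with $\kappa=C\|U\|_{H^m}$. Indeed, use $H^3\subset W^{1,\infty}$ for $i\le1$, $H^1\subset L^4$ for $i=2$, and $\nabla^l\phi\in H^2\subset L^\infty$ for $i\ge3$. The rest of the proof is unchanged. ∎

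## 6. The noise cannot be allowed to vanish

Chen, Hou and Xiang [10] recently constructed smooth data on $\mathbb T^2$ for which the unforced inviscid Boussinesq equations, with $g=1$, have a finite maximal time $T_*$ of smooth existence; see also the account in [11]. So (H) cannot simply be deleted. Their result also implies the following stronger statement. Theorems 1 and 2 do not depend on it.

**Proposition 6.** *There are smooth deterministic data, a smooth force, and smooth fields $\xi_1,\xi_2$ that are linearly independent everywhere except at the single time $T_*$, such that (1) has no solution in $L^2(\Omega;C([0,T_*];H^3\times H^4))$.*

*Proof.* Let $Y$ be the solution of [10]. By the continuation criterion in Section 4, which also holds without noise, its $H^3$ norm is unbounded on $[0,T_*)$.

Take a locally finite smooth partition of unity $(\chi_n)$ on $[0,T_*)$ with compact supports. Choose $\varepsilon_n>0$ such that
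$$\varepsilon_n\big(\|\chi_n\|_{C^n}+\|\chi_n\Delta Y\|_{C^n_{t,x}}\big)\le2^{-n},$$
and put $\sigma_0=\sum_n\varepsilon_n\chi_n$. Both $\sigma_0$ and $\sigma_0\Delta Y$ extend smoothly by zero to $t\ge T_*$. Set
$$\xi_k=\big(\sigma_0(t)+e^{-1/(t-T_*)}\mathbf 1_{t>T_*}\big)e_k,\qquad f=-\tfrac12\sigma_0^2\Delta Y .$$
Then $Y$ solves (2) on $[0,T_*)$, and (H) holds on every $[0,T]$ with $T<T_*$. By uniqueness in Theorem 2, a solution of (1) in the stated class with data $Y(0)$ would have mean $Y$ on $[0,T_*)$. This contradicts the unboundedness of $\|Y\|_{H^3}$. ∎

We do not decide whether stationary noise with isolated common zeros gives global solutions.
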